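\documentclass[11pt,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sh}{{\rm Sh}}
\newcommand{\fp}{{\rm fp}}

\begin{document}

\title{Footprints of set families without long chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frankl conjectured in 1989 that a family of subsets of an $n$-set, with
no chain of $\ell+1$ members and with VC-dimension at most $d$, is no
larger than the union of the layers $d-\ell+1,\ldots,d$. Using
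footprints of vanishing ideals we prove this for all $d$ and $\ell$
when $n\geq 10^4\ell^2d$, and we show that there are exactly two
extremal families. The proof rests on an exact formula that compares
the degree of the vanishing ideal with a weighted count of the
shattered sets. For the remaining values of $n$ we prove the
conjectured bound up to a factor of $4$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-section}

Let $\F$ be a family of subsets of $[n]=\{1,\ldots,n\}$, regarded as a
set of $0/1$-points over a field $K$, and let $I(\F)$ be its vanishing
ideal in $P=K[t_1,\ldots,t_n]$. Then $|\F|$ is the {\it degree\/}
$\deg(P/I(\F))=\dim_K P/I(\F)$. We say that $\F$ {\it shatters\/}
$S\subset[n]$ if every subset of $S$ has the form $A\cap S$ with
$A\in\F$. The family of shattered sets is denoted by $\Sh(\F)$, and the
largest size of a shattered set is the {\it VC-dimension\/} of $\F$.

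For any monomial order, every monomial in the footprint of $I(\F)$ has
the form $t_S=\prod_{i\in S}t_i$ with $S\in\Sh(\F)$. This gives Pajor's
inequality $|\F|\leq|\Sh(\F)|$ \cite{pajor}, and hence the bound
$\sum_{i\leq d}\binom{n}{i}$ of Sauer and Shelah \cite{sauer,shelah}
for families of VC-dimension at most $d$.

The family $\F$ is {\it $\ell$-Sperner\/} if it has no chain
$A_0\subsetneq A_1\subsetneq\cdots\subsetneq A_\ell$. The $1$-Sperner
families are the antichains. The $k$-th {\it layer\/} is the family
$\binom{[n]}{k}$ of all $k$-subsets of $[n]$. For $1\leq\ell\leq d$ we
set
$$
B_\ell(n,d):=\binom{n}{d-\ell+1}+\cdots+\binom{n}{d}.
$$
The following conjecture would unite the Sauer--Shelah bound with the
theorem of Erd\H{o}s on $\ell$-Sperner families \cite{erdos}.

\begin{conjecture}{\rm(Frankl \cite{frankl}; see also
\cite[Conjecture~4.5]{yang-yu})}\label{frankl-conjecture}
Let $1\leq\ell\leq d$ and $n+\ell\geq 2d+2$. If $\F\subset 2^{[n]}$ is
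$\ell$-Sperner and has VC-dimension at most $d$, then
$|\F|\leq B_\ell(n,d)$.
\end{conjecture}

Most of the earlier work concerns $\ell=1$; see the survey
\cite[Section~9.2]{survey}. There the conjecture was proved by Frankl
\cite{frankl} for $d\leq 2$, by Anstee and Sali \cite{anstee-sali} for
$d=3$, and recently by Ge, Wang, Xu and Zhang \cite{gwxz} for fixed $d$
and large $n$, together with the extremal families. Heged\H{u}s and
R\'onyai \cite{hr} treated antichains defined by a linear equation. For
general $\ell$, Friedl, Heged\H{u}s and R\'onyai \cite{fhr} used
Gr\"obner bases to prove the conjecture for families contained in
$\ell$ consecutive layers. We know of no earlier proof for arbitrary
$\ell$-Sperner families with $2\leq\ell<d$, even for large $n$. These
families are the subject of this paper.

Our argument resembles the method used by Gonz\'alez-Sarabia,
Mart\'\i nez-Bernal, Villarreal and Vivares \cite{gmd} for generalized
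Hamming weights. They write a number of points as a degree, split that
degree between a sum of ideals and a colon ideal, and bound it through
the footprint, so that an integer inequality is all that is left. We
apply a similar splitting to all faces of the cube, and we use $\Sh(\F)$ in
place of a single footprint. This leads to the {\it ballot footprint
function\/}
$$
\fp_\ell(\F):=\sum_{S\in\Sh(\F),\ 2|S|<n+\ell}
\left(1-\binom{n}{|S|-\ell}\Big/\binom{n}{|S|}\right),
$$
where $\binom{n}{j}=0$ for $j<0$. The weights are the probabilities in
a ballot problem. That ballot sequences describe the footprints of
unions of consecutive layers was discovered in \cite{ars,fhr}. The
difficulty is that this description fails for general $\ell$-Sperner
families (Example~\ref{four-points}).

The paper is organized in the following way.
Section~\ref{prelim-section} collects notation and known facts. In
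Section~\ref{cubes-section} we use the footprint to count the cubes in
a family. In Section~\ref{formula-section} we prove a degree formula
$|\F|=\fp_\ell(\F)+\Gamma-\Lambda$ with $\Gamma,\Lambda\geq0$
(Theorem~\ref{degree-formula}), which is illustrated in
Section~\ref{examples-section}. In Section~\ref{defects-section} we
show that every face contributing to $\Gamma$ contains a {\it defect},
which contributes to $\Lambda$, and that a defect lies in few such
faces. With the integer inequality of Section~\ref{integer-section}
this gives $\Gamma\leq\Lambda/2$, and our main result follows.

\smallskip

\noindent{\bf Theorem~\ref{main}}{\it\ Let $1\leq\ell\leq d$ and
$n-\ell+1\geq10^4\ell^2(d-\ell+1)$. If $\F\subset2^{[n]}$ is
$\ell$-Sperner and has VC-dimension at most $d$, then
$$
|\F|\leq\fp_\ell(\F)\leq B_\ell(n,d).
$$
Moreover $|\F|=B_\ell(n,d)$ if and only if $\F$ is the union of the
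layers $d-\ell+1,\ldots,d$ or of the layers $n-d,\ldots,n-d+\ell-1$.}

\smallskip

The hypothesis holds whenever $n\geq10^4\ell^2d$. Thus for each $d$
only finitely many pairs $(n,\ell)$ are left. We do not prove the
conjecture for those pairs. For them we have the following estimate.

\smallskip

\noindent{\bf Theorem~\ref{factor-four}}{\it\ Under the hypotheses of
Conjecture~\ref{frankl-conjecture} one has $|\F|\leq4B_\ell(n,d)$.}

\smallskip

Background on Gr\"obner bases can be found in \cite{CLO}, and on their
use for set families in \cite{ars,hr}.

\section{Preliminaries}\label{prelim-section}

Here we fix notation and record some elementary or known facts. Let $V$
be a finite set with $m$ elements. We write $A+i$ and $A-i$ for
$A\cup\{i\}$ and $A\setminus\{i\}$. The {\it distance\/} between two
sets is the size of their symmetric difference.

\smallskip

\paragraph{\bf Footprints} Let $\G\subset2^V$ and let $\prec$ be a
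monomial order on $K[t_i\colon i\in V]$. As $t_i^2-t_i\in I(\G)$, the
monomials outside the initial ideal ${\rm in}_\prec(I(\G))$ are
squarefree. The {\it footprint\/} of $\G$ is
$$
\Delta_\prec(\G):=\{S\subset V\,\vert\,t_S\notin{\rm in}_\prec(I(\G))\}.
$$

\begin{lemma}{\rm(cf.\ \cite{ars,hr})}\label{footprint}
The monomials $t_S$ with $S\in\Delta_\prec(\G)$ form a basis of the
space of functions $\G\rightarrow K$, and
$\Delta_\prec(\G)\subset\Sh(\G)$.
\end{lemma}

\begin{proof} The first assertion is Macaulay's basis theorem
\cite[Chapter~5]{CLO}. If $Y\subset S$ is not of the form $A\cap S$
with $A\in\G$, then $t_Y\prod_{i\in S\setminus Y}(t_i-1)$ lies in
$I(\G)$ and has leading monomial $t_S$.
\end{proof}

\paragraph{\bf Faces} For disjoint $C,T\subset V$, the {\it face\/}
with {\it base\/} $C$ and set of {\it directions\/} $T$ is
$$
[C,T]:=\{C\cup Y\,\vert\,Y\subset T\}.
$$
Its members are its {\it vertices\/} and its {\it dimension\/} is
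$|T|$. For $S\subset T$, the {\it $S$-parts\/} of $[C,T]$ are the
$2^{|S|}$ faces $[C\cup Y,T\setminus S]$ with $Y\subset S$. The
{\it weight\/} of a collection $\mathcal Q$ of faces is
$$
\|\mathcal Q\|:=\sum_{Q\in\mathcal Q}\binom{m}{\dim Q}^{-1}.
$$
If all faces of $\mathcal Q$ have dimension $t$, this is the average,
over the $t$-subsets $T$ of $V$, of the number of faces in $\mathcal Q$
with directions $T$.

\begin{lemma}\label{extension} Let $Q=[C,T]$ have dimension $\delta$
and let $\delta+r\leq t\leq m$. The faces of dimension $t$ that contain
$Q$ and have at least $r$ directions in $C$ have total weight at most
$$
\binom{t}{r}\binom{t-r}{\delta}\,
\frac{\binom{|C|}{r}}{\binom{m-\delta}{r}}\,\binom{m}{\delta}^{-1}.
$$
In particular, all faces of dimension $t$ that contain $Q$ have total
weight at most $\binom{t}{\delta}/\binom{m}{\delta}$.
\end{lemma}

\begin{proof} A face containing $Q$ is determined by its directions. So
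there are at most $\binom{|C|}{r}\binom{m-\delta-r}{t-\delta-r}$ such
faces. Division by $\binom{m}{t}$ gives the stated expression.
\end{proof}

\paragraph{\bf Families without long chains} An $\ell$-Sperner family
is a union of $\ell$ antichains, as one sees by repeatedly removing the
minimal members. The case $\ell=1$ of the next result is Sperner's
theorem.

\begin{theorem}{\rm(Erd\H{o}s \cite{erdos})}\label{erdos-theorem}
The size of an $\ell$-Sperner family in $2^{[n]}$ is at most the sum of
the $\ell$ largest binomial coefficients $\binom{n}{k}$.
\end{theorem}

\section{Counting cubes with the footprint}\label{cubes-section}

For $\G\subset2^V$ and $X\subset V$, let $c_X(\G)$ be the number of
faces with directions $X$ all of whose vertices lie in $\G$.

\begin{lemma}\label{cubes} One has
$c_X(\G)\leq|\{S\in\Delta_\prec(\G)\,\vert\,X\subset S\}|$. The right
side is the degree of the quotient of the polynomial ring by
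$({\rm in}_\prec(I(\G))\colon t_X)$.
\end{lemma}

\begin{proof} Each face $[C,X]\subset\G$ gives a linear functional
$f\mapsto\sum_{Y\subset X}(-1)^{|Y|}f(C\cup Y)$ on the functions
$\G\rightarrow K$. The faces are disjoint, so these functionals are
linearly independent. They all vanish at $t_S$ if $X\not\subset S$. By
Lemma~\ref{footprint}, at most $|\G|-c_X(\G)$ of the $|\G|$ members of
$\Delta_\prec(\G)$ fail to contain $X$. For the last assertion, a
monomial lies outside the colon ideal if and only if its product with
$t_X$ lies outside ${\rm in}_\prec(I(\G))$.
\end{proof}

For $r=1$ the next inequality is due to Haussler, Littlestone and
Warmuth \cite{hlw}. We claim no novelty for the general case.

\begin{corollary}\label{density} If $\G\subset2^V$ has VC-dimension at
most $h\leq|V|$, then the average of $c_X(\G)$ over the $r$-subsets $X$
of $V$ is at most $(h/|V|)^r|\G|$.
\end{corollary}

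\begin{proof} By Lemmas~\ref{footprint} and \ref{cubes},
$\sum_Xc_X(\G)\leq\binom{h}{r}|\G|$. Now use
$\binom{h}{r}/\binom{|V|}{r}\leq(h/|V|)^r$.
\end{proof}

Let $\Oc\subset2^V$ be an antichain. A {\it swap\/} is a pair of members
of $\Oc$ at distance $2$. They have the same size, which we call the
{\it level\/} of the swap. An {\it open triangle\/} of level $k$ is a
face of dimension $3$ whose intersection with $\Oc$ is a swap of level
$k$. Its base has at least $k-2$ elements.

Let $A$ and $A-a+b$ form a swap, and consider the face through $A$ with
three directions $a,b,c$. It has exactly one vertex that is
incomparable with both sets. This is $A-c+b$ if $c\in A$, and $A-a+c$
if $c\notin A$. The face is an open triangle if and only if this vertex
is not in $\Oc$. So if we put
$$
Z_A:=\{(a,b)\in A\times(V\setminus A)\,\vert\,A-a+b\in\Oc\}
\quad\mbox{for }A\in\Oc,
$$
then the open triangles through $A$ correspond bijectively to the edges
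leaving $Z_A$ in the {\it rook graph\/} on $A\times(V\setminus A)$. In
this graph two pairs are adjacent if they differ in exactly one entry.

\begin{lemma}\label{full-level} If a face $Q$ contains a swap of level
$k$ but no open triangle of level $k$, then $Q\cap\Oc$ is the set of
all vertices of $Q$ of size $k$.
\end{lemma}

\begin{proof} Let $T$ be the set of directions of $Q$, and let $A$
belong to a swap of level $k$ in $Q$. The rook graph on
$(A\cap T)\times(T\setminus A)$ is connected, it meets $Z_A$, and none
of its edges leaves $Z_A$. Hence all vertices $A-a+b$ of $Q$ lie in
$\Oc$, and each of them again belongs to a swap in $Q$. By iteration,
all vertices of $Q$ of size $k$ lie in $\Oc$. Every other vertex of $Q$
is comparable with one of these.
\end{proof}

\begin{lemma}\label{rook} Let $\Oc$ have VC-dimension at most $h\geq1$,
and let $3h\leq k\leq m-3h$. If there are $E$ swaps and $O$ open
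triangles of level $k$, then $hE\leq2O$.
\end{lemma}

\begin{proof} Let $\mathcal H$ be a subfamily of $\Oc\cap\binom{V}{k}$
and let $i\in V$. Deleting $i$ is injective on $\mathcal H$. It turns
the swaps in $\mathcal H$ whose members differ at $i$ into distinct
faces of dimension $1$. By Corollary~\ref{density} there are at most
$h|\mathcal H|$ of them. Hence $\mathcal H$ contains at most
$hm|\mathcal H|/2$ swaps.

Put $x_A=|Z_A|$ for $A\in\Oc\cap\binom{V}{k}$, so that $\sum_Ax_A=2E$.
As in \cite{chiba}, we apply the last bound to the subfamilies
$\{A\,\vert\,x_A\geq r\}$, $r\geq1$, and add. This gives
$\sum\min(x_A,x_B)\leq hmE$, where the sum is over the swaps $\{A,B\}$
of level $k$. With $M=k(m-k)$ we get
$$
\sum_Ax_A^2=\sum_{\{A,B\}}(x_A+x_B)\leq ME+hmE.
$$
The rook graph has $M$ vertices, and its Laplacian eigenvalues are $0$
(simple), $k$, $m-k$ and $m$. So at least $\kappa x_A(1-x_A/M)$ edges
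leave $Z_A$, where $\kappa=\min(k,m-k)$. Therefore
$$
2O\geq\kappa\left(2E-E-\frac{hmE}{M}\right)
=\left(\kappa-\frac{hm}{m-\kappa}\right)E\geq(\kappa-2h)E\geq hE.
\qedhere
$$
\end{proof}

\section{A degree formula}\label{formula-section}

Let $\F\subset2^{[n]}$. We say that a face $Q$ of $2^{[n]}$ shatters $S$
if $\F\cap Q$ does. For disjoint $U,S\subset[n]$, let $G(U,S)$ be the
number of faces with directions $U\cup S$ that shatter $S$. For
$i\notin U\cup S$, let $N(U,i,S)$ be the number of faces with
directions $(U\cup S)+i$ that shatter $S$ although neither of their two
$\{i\}$-parts does.

We denote by $g(u,j)$ and $\nu(u,j)$ the averages of $G(U,S)$ and
$N(U,i,S)$ over all choices with $|U|=u$ and $|S|=j$. Then
$g(0,0)=|\F|$, and $g(n-j,j)$ is the proportion of $j$-sets shattered
by $\F$.

Passing from a face to its two $\{i\}$-parts replaces the vanishing
ideal $I$ by $(I,t_i)$ and $(I\colon t_i)$, whose degrees add up to
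that of $I$. The next lemma records the effect on shattered sets. It is
Pajor's induction step \cite{pajor}, with the error term kept.

\begin{lemma}\label{recursion} If $u+j<n$, then
$g(u,j)=g(u+1,j)+g(u,j+1)-\nu(u,j)$.
\end{lemma}

\begin{proof} Let $Q$ be a face with directions $(U\cup S)+i$. If both
$\{i\}$-parts of $Q$ shatter $S$, then $Q$ shatters $S$ and $S+i$. If
exactly one does, then $Q$ shatters $S$ but not $S+i$. If neither does,
then $Q$ does not shatter $S+i$, and it shatters $S$ exactly when it is
counted by $N(U,i,S)$. Hence
$$
G(U,S)=G(U+i,S)+G(U,S+i)-N(U,i,S),
$$
and we take averages.
\end{proof}

Let $b(u,j)$ be the number of lattice paths from $(0,0)$ to $(u,j)$,
with steps $(1,0)$ and $(0,1)$, that do not meet the line $j=u+\ell$.
Thus $b(u,j)=0$ for $j\geq u+\ell$. By the reflection principle,
\begin{equation}\label{ballot}
b(u,j)=\binom{u+j}{j}-\binom{u+j}{j-\ell}\geq1\quad\mbox{for }j<u+\ell.
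\end{equation}
We set $\beta_u=b(u,u+\ell-1)$ and
$$
\Gamma:=\sum_{u\geq1,\ 2u+\ell\leq n}\beta_u\,g(u,u+\ell),\qquad
\Lambda:=\sum_{u+j<n}b(u,j)\,\nu(u,j).
$$

\begin{theorem}\label{degree-formula} If $\F$ is $\ell$-Sperner, then
$\deg(P/I(\F))=|\F|=\fp_\ell(\F)+\Gamma-\Lambda$.
\end{theorem}

\begin{proof} We claim that for $0\leq t\leq n$,
$$
|\F|=\sum_{u+j=t}b(u,j)g(u,j)+\sum_{2u+\ell\leq t}\beta_u\,g(u,u+\ell)
-\sum_{u+j<t}b(u,j)\nu(u,j).
$$
This is clear for $t=0$. To pass from $t$ to $t+1$, apply
Lemma~\ref{recursion} to each term of the first sum. A path extended by
one step either still avoids the line $j=u+\ell$, or meets it for the
first time. These two cases give the new first sum and the new term, if
any, of the second sum.

Take $t=n$. By Eq.~(\ref{ballot}) the first sum is $\fp_\ell(\F)$.
Finally $g(0,\ell)=0$, since a face of dimension $\ell$ contained in
$\F$ would contain a chain of $\ell+1$ sets.
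\end{proof}

\section{Examples}\label{examples-section}

The first example describes the extremal families. The second shows
that $\Gamma$ can be positive.

\begin{example}\label{layers} Let $\F$ be the union of the layers
$k,\ldots,k+\ell-1$, where $0\leq k\leq n-\ell+1$. A subset $Y$ of $S$
has the form $A\cap S$ with $A\in\F$ if and only if $|Y|\leq k+\ell-1$
and $|Y|+n-|S|\geq k$. So the VC-dimension of $\F$ is
$\min(k+\ell-1,n-k)$.

If a face $[C,U\cup S]$ shatters $S$, then it contains a member of $\F$
of size at least $|C|+|S|$ and one of size at most $|C|+|U|$. Hence
$|S|<|U|+\ell$. Thus $\Gamma=0$ for $\F$ and for all its subfamilies.
This accounts for the case of Conjecture~\ref{frankl-conjecture} proved
in \cite{fhr}.
\end{example}

\begin{example}\label{four-points} Let $n=4$, $\ell=2$ and
$\F=\binom{[4]}{2}\cup\{\{4\},\{1,2,3\}\}$. This family is $2$-Sperner.
It shatters all pairs and exactly one triple, namely $\{1,2,3\}$,
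whereas two consecutive layers of $2^{[4]}$ shatter no triple. We have
$\fp_2(\F)=1+4+5$ and $\Gamma=\beta_1g(1,3)=1/2$. The non-zero terms of
$\Lambda$ come from $\nu(0,1)=1$ and $\nu(1,2)=3/4$, with coefficients
$1$ and $2$. So Theorem~\ref{degree-formula} reads
$8=10+\frac12-\frac52$.
\end{example}

\section{Defects}\label{defects-section}

In this section $\F\subset2^{[n]}$ is $\ell$-Sperner of VC-dimension at
most $d$, where $1\leq\ell\leq d$. We set
$$
h=d-\ell+1,\qquad m=n-\ell+1,\qquad p=\frac{h}{m-2h},
$$
and we assume that $m\geq10h$. In particular $p\leq1/8$.

Fix $R\subset[n]$ with $|R|=\ell-1$, and let $V=[n]\setminus R$, so that
$|V|=m$. Faces and weights now refer to $2^V$. A face $[C,T]$ is
{\it occupied\/} if $\F\cap[C,T\cup R]$ shatters $R$. A face containing
an occupied face is occupied. Let $\Oc$ be the family of occupied
vertices, that is, of the sets $A\subset V$ with $[A,R]\subset\F$.

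We say that $[C,T]$ {\it splits\/} $S\subset T$ if all its $S$-parts are
occupied. This happens if and only if $\F\cap[C,T\cup R]$ shatters
$R\cup S$.

\begin{lemma}\label{occupied} The following hold.
\begin{itemize}
\item[(a)] Let $A\in\Oc$. If all vertices of a face $Q$ are proper
subsets of $A$, or all are proper supersets of $A$, then $Q$ is not
occupied. In particular $\Oc$ is an antichain.
\item[(b)] Let $S\subset T\subset V$. If the bases of the faces with
directions $T$ that split $S$ shatter a set $X\subset V\setminus T$,
then $|X|+|S|\leq h$. In particular $\Oc$ has VC-dimension at most $h$.
\end{itemize}
\end{lemma}

\begin{proof} (a): The face $[A,R]$ contains a chain of $\ell$ members
of $\F$ from $A$ to $A\cup R$. If $Q$ is occupied, it has vertices
$A',A''$ with $A'\in\F$ and $A''\cup R\in\F$. One of these two members
of $\F$ would extend the chain.

(b): The family $\F$ shatters $R\cup S\cup X$, so
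$\ell-1+|S|+|X|\leq d$.
\end{proof}

From here on, swaps and open triangles are those of $\Oc$.

\begin{definition}\label{defect-definition} A face is {\it hollow\/} if
it is occupied but has no occupied vertex. A {\it defect\/} is a face
of one of the following two kinds.
\begin{itemize}
\item[(i)] A hollow face that is minimal under inclusion.
\item[(ii)] A face of dimension $\delta\geq3$ that contains no hollow
face and has exactly two occupied vertices, where either these vertices
are at distance $\delta$, or $\delta=3$ and they are at distance $2$.
\end{itemize}
Let $D_R$ be the weight of the collection of all defects, and let $D$
be the average of $D_R$ over all choices of $R$.
\end{definition}

Every hollow face contains a defect, and so does every open triangle.
All these notions are preserved when we replace the members of $\F$ by
their complements in $[n]$ and the vertices by their complements in
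$V$. We call this operation {\it complementation}.

\begin{lemma}\label{defects-pay} $D\leq3\Lambda$.
\end{lemma}

\begin{proof} Let $[C,T]$ be a defect of the first kind. Its dimension
$\delta$ is positive and no proper subface is occupied. So
$[C,T\cup R]$ is counted by $N(T-i,i,R)$ for every $i\in T$. Hence
$\nu(\delta-1,\ell-1)$ is at least the average weight of the defects of
the first kind and dimension $\delta$.

Let $[C,T]$ be a defect of the second kind, and let $i\neq s$ be two
elements at which its occupied vertices differ. The face splits
$\{s\}$. Each of its $\{i\}$-parts has only one occupied vertex and
contains no hollow face, so it does not split $\{s\}$. Thus
$[C,T\cup R]$ is counted by $N(T-i-s,i,R+s)$. At least one third of the
ordered pairs of distinct elements of $T$ can serve as $(i,s)$. A
uniformly random $\ell$-set may be generated as $R+s$. Hence
$3\nu(\delta-2,\ell)$ is at least the average weight of the defects of
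the second kind and dimension $\delta$.

By Eq.~(\ref{ballot}), $b(\delta-1,\ell-1)\geq1$ for $\delta\geq1$ and
$b(\delta-2,\ell)\geq1$ for $\delta\geq3$. Summing over $\delta$ gives
the result.
\end{proof}

\begin{lemma}\label{no-defect} Suppose that a face $Q$ splits some
singleton and contains no defect. Then $Q$ contains a swap, and
$Q\cap\Oc$ consists of all vertices of $Q$ of one size.
\end{lemma}

\begin{proof} As $Q$ contains no hollow face, it has at least two
occupied vertices. Choose two at minimum distance. The smallest face
containing them has no other occupied vertex. Their distance is not $1$
because $\Oc$ is an antichain, and it is less than $3$ because this
face is not a defect. So they form a swap. As $Q$ contains no open
triangle, Lemma~\ref{full-level} applies.
\end{proof}

The next lemma locates a defect in each face that contributes to
$\Gamma$.

\begin{lemma}\label{locate} Let $Q=[C,T]$ split $S$, where
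$|T|=2u+1$ and $|S|=u+1$.
\begin{itemize}
\item[(a)] If $u=1$ and $s\in S$, then both $\{s\}$-parts of $Q$
contain a defect.
\item[(b)] If $u\geq2$, then $Q$ contains a defect whose base has at
least $u-1$ elements in $T$.
\end{itemize}
\end{lemma}

\begin{proof} Put $U=T\setminus S$. The $S$-part $[C,U]$ is occupied.

(a): Write $S=\{s,s'\}$ and $U=\{i\}$. The face $[C+s,\{i,s'\}]$ splits
$\{s'\}$. If it contained no defect, then by Lemma~\ref{no-defect} it
would contain a swap, and so $C+s+i\in\Oc$. All vertices of $[C,U]$ are
proper subsets of $C+s+i$, against Lemma~\ref{occupied}(a). The other
$\{s\}$-part is handled by complementation.

(b): Pick $s\in S$. The face $Q'=[C\cup(S-s),U+s]$ splits $\{s\}$. If
it contains a defect, the base of that defect contains $S-s$ and we are
done. Otherwise, by Lemma~\ref{no-defect}, the occupied vertices of
$Q'$ have a common size $k$ and include a swap. As $Q'$ contains no
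hollow face, one of them contains $S$. So $k\geq|C|+u+1$.

Choose a vertex $A$ of $Q$ of size $k$ that contains $U$. All vertices
of $[C,U]$ are proper subsets of $A$, so $A\notin\Oc$ by
Lemma~\ref{occupied}(a). By Lemma~\ref{full-level}, $Q$ contains an
open triangle of level $k$. Its base has at least $k-2\geq|C|+u-1$
elements, and any defect inside this triangle is as required.
\end{proof}

We can now bound the terms of $\Gamma$.

\begin{proposition}\label{gain} One has $g(1,\ell+1)\leq2pD$, and
$g(u,u+\ell)\leq17(40p)^{u-1}D$ whenever $u\geq2$ and $2u+\ell\leq n$.
\end{proposition}

\begin{proof} For fixed $R$, let $g_R(u)$ be the average, over disjoint
$U,S\subset V$ with $|U|=u$ and $|S|=u+1$, of the number of faces with
directions $U\cup S$ that split $S$. Then $g(u,u+\ell)$ is the average
of $g_R(u)$. So it suffices to bound $g_R(u)$ in terms of $D_R$. By
Lemma~\ref{occupied}(b) we may assume that $u+1\leq h$.

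\smallskip

Case (I): $u=1$. For distinct $i,s'\in V$, let $\G$ be the family of
bases of the faces with directions $\{i,s'\}$ that split $\{s'\}$ and
contain a defect. It lives on $m-2$ elements and has VC-dimension at
most $h$, by Lemma~\ref{occupied}(b). By Lemma~\ref{locate}(a), at most
$c_{\{s\}}(\G)$ faces with directions $\{i,s,s'\}$ split $\{s,s'\}$. By
Corollary~\ref{density}, the average of this number over $s$ is at most
$p|\G|$. By Lemma~\ref{extension}, the average of $|\G|$ over $i,s'$ is
at most $2D_R$. Thus $g_R(1)\leq2pD_R$.

\smallskip

Case (II): $u\geq2$. Call a face {\it low\/} if it has a vertex of size
less than $3h$, {\it high\/} if it has a vertex of size greater than
$m-3h$, and {\it central\/} if it is neither low nor high.

Let $Q$ be a low face counted in $g_R(u)$. As $\dim Q=2u+1<2h$, all its
vertices have size less than $5h$. By Lemma~\ref{locate}(b), $Q$
contains a defect whose base includes at least $u-1$ directions of $Q$.
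Fix a defect of dimension $\delta$ that arises in this way. By
Lemma~\ref{extension}, the faces $Q$ from which it arises have total
weight at most
$$
\binom{2u+1}{u-1}\binom{u+2}{\delta}
\left(\frac{5h}{m-\delta}\right)^{u-1}\binom{m}{\delta}^{-1}
\leq4^u\,2^{u+1}(5p)^{u-1}\binom{m}{\delta}^{-1}.
$$
By complementation the same estimate holds for high faces, with defects
whose vertices have size greater than $m-5h$. As $m\geq10h$, no defect
is used for both types. So the low and high faces together contribute
at most $16(40p)^{u-1}D_R$ to $g_R(u)$.

We turn to the central faces. Let $\mathcal W$ be the collection of
faces of dimension $2$ spanned by the swaps of level $k$, where
$3h\leq k\leq m-3h$. Every open triangle contains a defect, so by
Lemma~\ref{extension} the open triangles have weight at most $3D_R$. By
Lemma~\ref{rook},
$$
\|\mathcal W\|\leq\frac2h\cdot\frac{\binom m3}{\binom m2}\cdot3D_R
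\leq\frac{2m}{h}D_R=\left(4+\frac2p\right)D_R.
$$

For $|U|=u$ and $s\in V\setminus U$, let $\G(U,s)$ be the family of
bases of the central faces with directions $U+s$ that split $\{s\}$. By
Lemma~\ref{no-defect}, each such face contains a defect or a member of
$\mathcal W$. Since $\binom{u+1}{\delta}\leq2^u$ for all $\delta$,
Lemma~\ref{extension} shows that the average of $|\G(U,s)|$ is at most
$$
2^u(D_R+\|\mathcal W\|)\leq2^u(5+2/p)D_R\leq3\cdot2^uD_R/p.
$$
The family $\G(U,s)$ lives on $m-u-1$ elements and has VC-dimension at
most $h$. Let $X$ be a set of $u$ of these elements and put $S=X+s$. If
the central face $[C,U\cup S]$ splits $S$, then
$[C,X]\subset\G(U,s)$. So there are at most $c_X(\G(U,s))$ such faces.
By Corollary~\ref{density}, the central faces contribute at most
$$
p^u\cdot3\cdot2^uD_R/p=6(2p)^{u-1}D_R\leq(40p)^{u-1}D_R
$$
to $g_R(u)$. Adding the two contributions completes the proof.
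\end{proof}

\section{An integer inequality}\label{integer-section}

We need the following estimate for the numbers $\beta_u$.

\begin{lemma}\label{beta} One has $\beta_1=\ell$, and
$\beta_u\leq2\cdot4^{u-2}\ell^u$ for $u\geq2$.
\end{lemma}

\begin{proof} By Eq.~(\ref{ballot}), for $u\geq1$,
$$
\beta_u=\binom{2u+\ell-1}{u}-\binom{2u+\ell-1}{u-1}
=\frac{\ell}{u!}\prod_{i=1}^{u-1}(u+\ell+i).
$$
Each of the $u$ factors in the numerator is at most $\ell$ times its
value at $\ell=1$. For $\ell=1$ we get the $u$-th Catalan number. It
equals $2$ for $u=2$, and it grows by a factor less than $4$ at each
step.
\end{proof}

\begin{corollary}\label{sum} If $0\leq p\leq1/(9998\,\ell^2)$, then
$2p\beta_1+17\sum_{u\geq2}\beta_u(40p)^{u-1}<1/6$.
\end{corollary}

\begin{proof} By Lemma~\ref{beta}, the left side is at most
$$
2\ell p+\frac{1360\,\ell^2p}{1-160\,\ell p}
\leq\frac{2}{9998}+\frac{1360}{9838}<\frac16.\qedhere
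$$
\end{proof}

\section{Frankl's conjecture}\label{frankl-section}

We are ready to prove the main theorem.

\begin{theorem}\label{main} Let $1\leq\ell\leq d$ and
$n-\ell+1\geq10^4\ell^2(d-\ell+1)$. If $\F\subset2^{[n]}$ is
$\ell$-Sperner and has VC-dimension at most $d$, then
$$
|\F|\leq\fp_\ell(\F)\leq B_\ell(n,d).
$$
Moreover $|\F|=B_\ell(n,d)$ if and only if $\F$ is the union of the
layers $d-\ell+1,\ldots,d$ or of the layers $n-d,\ldots,n-d+\ell-1$.
\end{theorem}

\begin{proof} In the notation of Section~\ref{defects-section} we have
$m\geq10^4\ell^2h$, so $p\leq1/(9998\,\ell^2)$. Also $n\geq2d$, because
$\ell h\geq d$. By Proposition~\ref{gain}, Corollary~\ref{sum} and
Lemma~\ref{defects-pay}, one has $\Gamma\leq D/6\leq\Lambda/2$. Hence
Theorem~\ref{degree-formula} gives
\begin{equation}\label{final}
|\F|+\frac{\Lambda}{2}\leq\fp_\ell(\F)\leq
\sum_{j=0}^{d}\left(\binom{n}{j}-\binom{n}{j-\ell}\right)=B_\ell(n,d).
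\end{equation}

By Example~\ref{layers}, the two families in the statement have
VC-dimension $d$, and they attain the bound. Conversely, assume that
$|\F|=B_\ell(n,d)$. By Eq.~(\ref{final}), $\Lambda=0$ and $\F$ shatters
all sets of size at most $d$. By Lemma~\ref{defects-pay} there is no
defect, for any choice of $R$. As $\ell\leq d$, the whole cube $2^V$
splits every singleton. By Lemma~\ref{no-defect}, there is a number
$k_R\leq m$ such that the occupied vertices are exactly the
$k_R$-subsets of $[n]\setminus R$.

We claim that $k_R$ does not depend on $R$. If it does, there are
$R,R'$ at distance $2$ with $k_R<k_{R'}$. Let $A$ be a $k_R$-subset of
$[n]\setminus R$. Then
$$
|A\cup R\cup R'|\leq k_R+\ell\leq k_{R'}+\ell-1\leq n.
$$
So we can choose $B\supset A\cup R\cup R'$ with $|B|=k_{R'}+\ell-1$. As
$|B\setminus R'|=k_{R'}$, we have $B\in\F$. But $B$ properly contains
$A\cup R$, so it extends a chain of $\ell$ sets in $[A,R]\subset\F$, a
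contradiction.

Let $k$ be the common value. For any $Y$ with $k\leq|Y|\leq k+\ell-1$
there is an $(\ell-1)$-set $R$ with $|Y\setminus R|=k$, and so
$Y\in\F$. Thus $\F$ contains $\ell$ consecutive layers. Being
$\ell$-Sperner, it contains nothing else. Its VC-dimension is $d$, so
Example~\ref{layers} gives $k=d-\ell+1$ or $k=n-d$.
\end{proof}

For small $n$ we combine the footprint with a random chain, in the
spirit of Lubell's proof of Sperner's theorem \cite{lubell}.

\begin{lemma}\label{factor-e} Let $1\leq d\leq n/2$. An antichain
$\mathcal A\subset2^{[n]}$ of VC-dimension at most $d$ has at most
$e\binom{n}{d}$ members.
\end{lemma}

\begin{proof} Put $q=n-2d$. If $q^2\leq4d$, then
Theorem~\ref{erdos-theorem} gives
$$
\frac{|\mathcal A|}{\binom nd}\leq
\prod_{r=d+1}^{\lfloor n/2\rfloor}\left(1+\frac{n-2r+1}{r}\right)
\leq\exp\left(\frac{q^2}{4d}\right)\leq e.
$$

Assume that $q^2>4d$. Set $x=d/q$ and $t=\lfloor x\rfloor+1$, so that
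$t-1\leq x<q/4$. Choose $i_1,\ldots,i_t\in[n]$ independently and
uniformly. Let $\mathcal A'$ consist of the $A\in\mathcal A$ for which
$\{a\,\vert\,i_a\in A\}$ is an initial segment of $[t]$, possibly
empty. If $|A|=(1+z)n/2$, then $A\in\mathcal A'$ with probability
$$
2^{-t}\sum_{r=0}^t(1+z)^r(1-z)^{t-r}
=2^{-t}\sum_{r\ {\rm odd}}\binom{t+1}{r}z^{r-1}\geq(t+1)2^{-t}.
$$
The intersections of the members of $\mathcal A'$ with
$T=\{i_1,\ldots,i_t\}$ form a chain. Hence distinct members of
$\mathcal A'$ differ outside $T$. By Lemma~\ref{footprint},
$|\mathcal A'|$ is at most the number of sets of size at most $d$ that
avoid $T$. Taking expectations,
$$
(t+1)2^{-t}|\mathcal A|\leq\sum_{r=0}^da_r,\quad\mbox{where }
a_r=\binom nr\left(1-\frac rn\right)^t.
$$
For $1\leq r\leq d$ one has
$$
\frac{a_{r-1}}{a_r}=\frac{r}{n-r}\left(1+\frac1{n-r}\right)^{t-1}
\leq\frac{d}{n-d-t+1}<1.
$$
Summing the geometric series, and using $q/n=1/(2x+1)$, we obtain
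$$
\frac{|\mathcal A|}{\binom nd}\leq
\frac{1}{t+1}\left(1+\frac1{2x+1}\right)^t\left(1+\frac{d}{q-t+1}\right).
$$
If $x<1$, then $t=1$ and the right side is at most $2$. If $x\geq1$,
then $t/(2x+1)\leq2/3$, and the last factor is at most
$1+4x/3\leq\frac43(t+1)$. So the right side is at most
$\frac43e^{2/3}<e$.
\end{proof}

\begin{theorem}\label{factor-four} Under the hypotheses of
Conjecture~\ref{frankl-conjecture} one has $|\F|\leq4B_\ell(n,d)$.
\end{theorem}

\begin{proof} Case (I): $d\leq n/2$. Put
$\rho=\binom{n}{d-\ell}/\binom nd$. The ratio
$\binom{n}{i-\ell}/\binom ni$ is non-decreasing in $i$, so
$B_\ell(n,d)\geq(1-\rho)\sum_{i\leq d}\binom ni\geq(1-\rho)|\F|$. This
suffices if $\rho\leq3/4$. If $\rho>3/4$, then
$B_\ell(n,d)\geq\frac34\ell\binom nd$. Since $\F$ is a union of $\ell$
antichains, Lemma~\ref{factor-e} gives
$|\F|\leq e\ell\binom nd<4B_\ell(n,d)$.

Case (II): $d>n/2$. As $n+\ell\geq2d+2$, the interval $[d-\ell+1,d]$
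has midpoint less than $n/2$. So it contains the $\lceil\ell/2\rceil$
largest integers that do not exceed $n/2$. Hence the sum of the $\ell$
largest binomial coefficients is at most $2B_\ell(n,d)$, and
Theorem~\ref{erdos-theorem} applies.
\end{proof}

\end{document}
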